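\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem*{thmw}{Theorem}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Zen}{Z}
\DeclareMathOperator{\Cent}{Cent}

\newcommand{\F}{\mathbb{F}}
\newcommand{\h}{\mathfrak{h}}

\begin{document}

\title[Spaces of outer restricted derivations]{Spaces of outer restricted derivations of nilpotent restricted Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a finite-dimensional non-abelian nilpotent restricted Lie algebra over a field of characteristic $p>0$. We show that $L$ has a space of restricted derivations of dimension at least $\dim\Zen(L)$ in which all products vanish and no non-zero element is inner, unless $p=2$ and $L$ is the three-dimensional Heisenberg algebra. Feldvoss, Siciliano, and Weigel had found one such derivation. The abelian and the infinite-dimensional cases are settled as well. We also prove that $\dim\Der_p(L)\ge\dim L$ for every finite-dimensional non-toral nilpotent $L$, determine when equality holds, and extend the inequality beyond the nilpotent case. Finally, the restricted analogue of T\^og\^o's theorem on Lie algebras with non-zero center turns out to be false in every prime characteristic.
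\end{abstract}


\maketitle

\section{Introduction}

A theorem of W.\ Gasch\"utz \cite{G} provides every finite $p$-group of order greater than $p$ with an outer automorphism of $p$-power order. Its counterpart for restricted Lie algebras reads as follows.

\begin{thmw}{\rm (J.\ Feldvoss, S.\ Siciliano, T.\ Weigel \cite[Theorem 1]{FSW})}
A non-toral nilpotent restricted Lie algebra of finite dimension $>1$ over a field $\F$ of characteristic $p>0$ admits an outer restricted derivation $D$ with $D^2=0$, except when $p=2$ and the underlying Lie algebra is the three-dimensional Heisenberg algebra $\h_1(\F)$.
\end{thmw}

For ordinary Lie algebras, outer derivations exist under a much weaker hypothesis than nilpotency.

\begin{thmw}{\rm (S.\ T\^og\^o \cite[Theorem 1]{T})}
A finite-dimensional Lie algebra that is not perfect and has non-zero center admits an outer derivation.
\end{thmw}

It is natural to ask how many derivations the first theorem can supply, and how far its hypotheses can be relaxed. In the ordinary case there is an easy count. If $I$ is an ideal with $L=\F x\oplus I$, then $x\mapsto c$, $I\mapsto 0$ defines a derivation for every $c$ centralizing $I$, and modulo inner derivations these form a space of dimension $\dim\Zen(L)$. Hence $\dim\Der(L)\ge\dim L$. In the restricted case one needs $(\ad x)^{p-1}(c)=0$ in addition, and this may leave only inner derivations. For finite $p$-groups the analogous inequality $|\mathrm{Aut}(G)|\ge|G|$ fails even for non-abelian groups, by a result of J.\ Gonz\'alez-S\'anchez and A.\ Jaikin-Zapirain \cite{GJ}.

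Call a subspace $S$ of restricted derivations of $L$ an {\em outer null space\/} if $S\cap\ad(L)=0$ and $D\circ E=0$ for all $D,E\in S$. Every non-zero element of $S$ is then outer and has square zero. For finite-dimensional $L$ let $\sigma(L)$ be the largest dimension of an outer null space, so that the theorem of \cite{FSW} asserts $\sigma(L)\ge 1$. We prove that
$$\sigma(L)\ge\dim\Zen(L)$$
for every finite-dimensional non-toral nilpotent $L$, apart from an explicit list of algebras for which $\sigma(L)=\dim\Zen(L)-1$. The only non-abelian algebra on the list is $\h_1(\F)$ in characteristic two (see Theorem \ref{null}). We then remove the assumption of finite dimension (see Theorem \ref{infinite}), as A.\ E.\ Zalesski\u\i\ \cite{Z} did for the existence of outer automorphisms of nilpotent $p$-groups.

For the algebra of all restricted derivations we obtain $\dim\Der_p(L)\ge\dim L$, together with all cases of equality (see Theorem \ref{dimension}). This sharpens \cite[Theorem 2]{FSW}, which gives one outer restricted derivation. The inequality persists whenever the hypercenter of $L$ has non-zero image in some $p$-unipotent quotient (see Theorem \ref{hyper}). On the other hand, a non-zero center and a non-zero $p$-unipotent quotient together do not force the existence of any outer restricted derivation (see Proposition \ref{togo}).

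As in \cite{FSW}, we work with the action of $L$ on a maximal abelian $p$-ideal. Our second tool is an inequality of Schreier type for restricted cocycles (Lemma \ref{index}). Its group-theoretic version is \cite[Lemma 2.1]{K}, in M.\ Y.\ K{\i}zmaz's recent proof of Berkovich's conjecture on non-inner automorphisms of order $p$, which is the work closest to ours in method. That paper also contains a group-theoretic form of the count in Lemma \ref{count} and the step from a maximal elementary abelian normal subgroup to a smaller one. For odd $p$, when the maximal subgroup yields only inner automorphisms, it produces elementary abelian groups of outer automorphisms whose rank is at least that of the center. Our proofs do not depend on the results of \cite{K}.

We now fix notation. Throughout, $\F$ is an arbitrary field of characteristic $p>0$, and dimensions and linear maps are taken over $\F$. For a restricted $L$-module $M$, let $Z^1_*(L,M)$ be the space of derivations $D:L\to M$ with $D(x^{[p]})=x^{p-1}\cdot D(x)$ for all $x\in L$, and put $\Der_p(L):=Z^1_*(L,L)$. If $p=2$, then $x\mapsto D(x^{[2]})-x\cdot D(x)$ is semilinear for every derivation $D$, so the condition may be checked on a basis. The quotient of $Z^1_*(L,M)$ by the maps $x\mapsto x\cdot v$ ($v\in M$) is $H^1_*(L,M)\cong\Ext^1_{u(L)}(\F,M)$, where $u(L)$ is the restricted enveloping algebra (see \cite[Theorem 2.1]{H1}). We write $M^L$ for the invariants of $M$, $\Zen(L)$ for the center, and $\Cent_L(X)$ for the centralizer of $X$.

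Let $\Phi(L)$ be the span of the derived subalgebra $L'$ and all $x^{[p]}$, and put $d(L):=\dim L/\Phi(L)$. We call $L$ {\em strongly abelian\/} if $\Phi(L)=0$, and {\em $p$-unipotent\/} if every element is annihilated by a power of the $p$-mapping. If $L$ is finite-dimensional and nilpotent, then it has a unique maximal torus $T$, this torus is central, and $L/T$ is $p$-unipotent. For these and other standard facts see \cite[Chapters 1 and 2]{SF}.

\section{Preliminaries}

\subsection{Restricted cocycles}

Let $I$ be a $p$-ideal of $L$ and let $B$ be an ideal centralizing $I$. We identify $Z^1_*(L/I,B)$ with the space of restricted derivations of $L$ that vanish on $I$ and take values in $B$. If $B\subseteq I$, then the product of any two of them is zero.

For a finite-dimensional restricted Lie algebra $Q$ and a finite-dimensional restricted $Q$-module $M$ put
$$\delta(Q,M):=\dim Z^1_*(Q,M)-\dim M=\dim H^1_*(Q,M)-\dim M^Q\,.$$
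If $Q$ acts trivially, then $Z^1_*(Q,M)=\Hom(Q/\Phi(Q),M)$, and so
\begin{equation}\label{trivial}
\delta(Q,M)=(d(Q)-1)\dim M\,.
\end{equation}

\begin{lem}\label{index}
Let $Q$ be a finite-dimensional $p$-unipotent restricted Lie algebra, let $H$ be a $p$-subalgebra of codimension $c$, and let $M$ be a finite-dimensional restricted $Q$-module. Then $\delta(H,M)\le p^c\,\delta(Q,M)$.
\end{lem}

\begin{proof}
The algebras $u(Q)$ and $u(H)$ are local by Engel's theorem and self-injective by \cite{B}. Thus the injective hull of a finite-dimensional $u(Q)$-module $X$ is free of rank $\dim X^Q$. Let $E_0$ be the injective hull of $M$, put $C:=E_0/M$, and let $E_1$ be the injective hull of $C$. By the Poincar\'e-Birkhoff-Witt theorem $u(Q)$ is a free $u(H)$-module of rank $p^c$. Hence $H^1_*(H,E_0)=0$ and $\dim E_i^H=p^c\dim E_i^Q$. The exact sequence
$$0\to M^H\to E_0^H\to C^H\to H^1_*(H,M)\to 0$$
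gives $\delta(H,M)=\dim C^H-\dim E_0^H$. For $H=Q$ this says $\delta(Q,M)=\dim E_1^Q-\dim E_0^Q$. In general it yields
$$\delta(H,M)\le\dim E_1^H-\dim E_0^H=p^c\,\delta(Q,M)\,.\qedhere$$
\end{proof}

\subsection{Generators}

The following form of the Frattini argument is well known. We include a proof because we need it in arbitrary dimension.

\begin{lem}\label{frattini}
Let $P$ be a nilpotent restricted Lie algebra such that, for some $e$, one has $x^{[p]^e}=0$ for all $x\in P$. Then every subset $X$ that spans $P$ modulo $\Phi(P)$ generates $P$ as a restricted Lie algebra. In particular, $d(P)\ge 1$ if $P\ne 0$, and $d(P)=\dim P$ if $P$ is infinite-dimensional.
\end{lem}

\begin{proof}
Let $H$ be the $p$-subalgebra generated by $X$. The abelian algebra $P/(H+P')$ is spanned by $p$-th powers, hence by $p^e$-th powers, and so it is zero. As $P$ is nilpotent, $P=H+P'$ implies $P=H$. Thus $P$ is spanned by the elements $c^{[p]^i}$, where $i<e$ and $c$ is a commutator of bounded length in elements of $X$. This gives the remaining assertions.
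\end{proof}

The lemma applies to $L/\Zen(L)$ for every nilpotent restricted Lie algebra $L$, because $\ad x^{[p]^e}=(\ad x)^{p^e}$. It also shows that a finite-dimensional nilpotent $L$ satisfies $\Phi(L)=L$ exactly when it is a torus.

\subsection{Abelian $p$-ideals}\label{setup}

In this subsection $L$ is finite-dimensional, nilpotent, and non-abelian, and $A$ is a maximal abelian $p$-ideal of $L$. According to \cite[Proposition 2]{FSW}, we have $\Zen(L)\subsetneq A=\Cent_L(A)$. Put
$$Z:=\Zen(L)\,,\quad Q:=L/A\,,\quad r:=\dim Z\,,\quad k:=\dim A/Z\,,\quad m:=\dim Q\,.$$
Then $r,k,m\ge 1$, and $Q$ acts faithfully on $A$. Since $(\ad a)^2=0$ for $a\in A$, we have $A^{[p]}\subseteq Z$. Consequently, every ideal $N$ of $L$ with $Z\subseteq N\subseteq A$ is a $p$-ideal, $A/N$ is strongly abelian, and $L/N$ is $p$-unipotent. For such an ideal put
$$Y(N):=\{\,y\in\Cent_L(N)\mid[L,y]\subseteq N\,\}\,.$$
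Note that $Y(A)=A$.

\begin{lem}\label{count}
Let $N$ be an ideal of $L$ with $Z\subseteq N\subseteq A$.
\begin{itemize}
\item[(i)] $L$ has an outer null space that annihilates $N$ and has dimension
$$r+\delta(L/N,N)-\dim Y(N)/N\,.$$
\item[(ii)] $p^m\,\delta(L/N,N)\ge(\dim A/N-1)\dim N$.
\end{itemize}
\end{lem}

\begin{proof}
The space $Z^1_*(L/N,N)$ has dimension $\delta(L/N,N)+\dim N$, and it contains $\ad y$ exactly when $y\in Y(N)$. Its inner elements therefore form a subspace of dimension $\dim Y(N)-r$, and any complement of this subspace is as required in (i). For (ii), apply Lemma \ref{index} and \eqref{trivial} to the $p$-subalgebra $A/N$ of $L/N$, which acts trivially on $N$.
\end{proof}

\begin{lem}\label{stable}
Let $B$ be an ideal of $L$ with $Z\subseteq B\subseteq A$, and let $Q_B$ consist of the elements of $Q$ that annihilate both $B$ and $A/B$. Then $Q_B$ is a strongly abelian $p$-subalgebra of $Q$, and $\delta(Q_B,A)\ge\dim Q_B\cdot\dim B-(r+k)$.
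\end{lem}

\begin{proof}
Any product of two elements of $Q_B$ acts as zero on the faithful $Q$-module $A$. This proves the first assertion. The second follows from $\Hom(Q_B,B)\subseteq Z^1_*(Q_B,A)$.
\end{proof}

If $\delta(Q,A)\ge 0$, then $A$ itself produces enough derivations. The next result describes the opposite situation.

\begin{prop}\label{rank}
Suppose that $\delta(Q,A)<0$.
\begin{itemize}
\item[(i)] For every $y\in L\setminus A$, the restriction of $(\ad y)^{p-1}$ to $A$ has rank at least $p^{m-1}$.
\item[(ii)] If $[L,A]\subseteq Z$, then $p=2$, $r\ge 2^{m-1}$, and $mr<r+k$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Replacing $y$ by an iterated $p$-th power does not increase the rank in question, so we may assume that $y^{[p]}\in A$. Let $H$ be the line in $Q$ spanned by the image of $y$. Evaluation at $y$ identifies $Z^1_*(H,A)$ with the kernel of $(\ad y)^{p-1}$ on $A$. Hence the rank equals $-\delta(H,A)$, which is at least $p^{m-1}$ by Lemma \ref{index}.

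(ii) For every $y\in L$ the map $\ad y$ sends $A$ into $Z$, and its square vanishes on $A$. So (i) gives $p=2$ and $r\ge 2^{m-1}$. Since $Q_Z=Q$, the last inequality follows from Lemma \ref{stable}.
\end{proof}

\section{Main results}

We begin with the algebras among which the exceptions occur.

\begin{prop}\label{abelian}
If $L$ is an abelian restricted Lie algebra of finite dimension $n$, then $\dim\Der_p(L)=d(L)\,n$ and $\sigma(L)=\max\{\,j(n-j)\mid 0\le j\le d(L)\,\}$.
\end{prop}

\begin{proof}
We have $\Der_p(L)=\Hom(L/\Phi(L),L)$ and $\ad(L)=0$. For every subspace $N\supseteq\Phi(L)$, the space $\Hom(L/N,N)$ is an outer null space. Conversely, an outer null space is contained in $\Hom(L/N,N)$, where $N$ is the intersection of the kernels of its elements.
\end{proof}

The last assertion of the next result is contained in \cite[Proposition 5]{FSW}.

\begin{prop}\label{heisenberg}
Let $p=2$ and let $L$ be a restricted Lie algebra whose underlying Lie algebra is $\h_1(\F)$. Then the restricted derivations vanishing on $\Zen(L)$ form a space of dimension $3$. The dimension of $\Der_p(L)$ is $3$ if $\Zen(L)$ is a torus and $4$ otherwise. Moreover, $\sigma(L)=0$.
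\end{prop}

\begin{proof}
Choose a basis $x,y,z$ with $z=[x,y]$ central, and write $l^{[2]}=q(l)z$ for $l\in L$. The derivations of $L$ are the linear maps $D$ with
$$D(x)\equiv\alpha x+\gamma y\,,\qquad D(y)\equiv\beta x+\eta y\pmod{\F z}\,,\qquad D(z)=\tau z\,,$$
where $\tau=\alpha+\eta$. Such a map is restricted if and only if $q(x)\tau=\gamma$, $q(y)\tau=\beta$, and $q(z)\tau=0$. The solutions with $\tau=0$ are the maps that vanish on $z$ and induce a scalar on $L/\F z$. Solutions with $\tau\ne 0$ exist exactly when $q(z)=0$. This gives the dimensions. A nilpotent solution has $\tau=0$ and induces zero on $L/\F z$, so it lies in $\Hom(L/\F z,\F z)=\ad(L)$.
\end{proof}

We can now state our main result.

\begin{thm}\label{null}
Let $L$ be a finite-dimensional non-toral nilpotent restricted Lie algebra over a field $\F$ of characteristic $p>0$. Then $\sigma(L)\ge\dim\Zen(L)$, except in the following cases, where $\sigma(L)=\dim\Zen(L)-1$:
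\begin{itemize}
\item[(a)] $L$ is abelian, and $d(L)=1$ or $\dim L\le 3$;
\item[(b)] $p=2$ and the underlying Lie algebra of $L$ is $\h_1(\F)$.
\end{itemize}
If $L$ is non-abelian and not as in {\rm (b)}, then there is an outer null space of dimension at least $\dim\Zen(L)$ that annihilates $\Zen(L)$.
\end{thm}

\begin{proof}
Let $L$ be abelian of dimension $n$. Since $d(L)\ge 1$, Proposition \ref{abelian} gives $\sigma(L)=n-1$ in case (a), and $\sigma(L)\ge 2(n-2)\ge n$ otherwise. Case (b) is covered by Proposition \ref{heisenberg}.

Assume now that $L$ is non-abelian and not as in (b), and use the notation of Subsection \ref{setup}. By Lemma \ref{count}(i), it suffices to find an ideal $N$ with $Z\subseteq N\subseteq A$ and
\begin{equation}\label{goal}
\delta(L/N,N)\ge\dim Y(N)/N\,.
\end{equation}
If $\delta(Q,A)\ge 0$, then $N:=A$ will do. So let $\delta(Q,A)<0$, which makes Proposition \ref{rank} available.
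\bigskip

{\bf Case 1:} \emph{$p>2$ or $m\ge 3$.}
\bigskip

{\bf Case 1.1:} \emph{$[L,A]\nsubseteq Z$.}

\noindent Choose an ideal $N$ that is maximal subject to $Z\subseteq N\subseteq A$ and $[L,A]\nsubseteq N$. Put $W:=A/N$. Every non-zero submodule of $W$ contains $L\cdot W\ne 0$. As every line in $W^L\ne 0$ is a submodule, $W^L=L\cdot W$ is one-dimensional. In particular, $\dim W\ge 2$, and the action of $Q$ defines an embedding
$$W/W^L\hookrightarrow\Hom(Q,W^L)\,.$$

We claim that $Y(N)\subseteq A$. Suppose that $y\in Y(N)\setminus A$. Then $(\ad y)^2=0$, so Proposition \ref{rank}(i) forces $p=2$, and hence $m\ge 3$. Since $y$ annihilates $W$, all maps in the image of the embedding vanish on $y+A$. Thus $\dim W\le m$. But $y$ centralizes $N$, so the rank of $\ad y$ on $A$ is at most $\dim W\le m<2^{m-1}$. This contradicts Proposition \ref{rank}(i) and proves the claim.

It follows that $Y(N)/N=W^L$ is one-dimensional. By Lemma \ref{count}(ii) the integer $\delta(L/N,N)$ is positive, and so \eqref{goal} holds.
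\bigskip

{\bf Case 1.2:} \emph{$[L,A]\subseteq Z$.}

\noindent By Proposition \ref{rank}(ii) we have $p=2$, hence $m\ge 3$, and also $r\ge 2^{m-1}$ and $k>(m-1)r$. Let $N$ be any subspace of codimension $2$ in $A$ that contains $Z$. Then $N$ is an ideal, and
$$\dim N\ge mr-1\ge 3\cdot 2^{m-1}-1>2^m\,.$$
Hence Lemma \ref{count}(ii) gives $\delta(L/N,N)\ge 2$. An element of $Y(N)$ acts on $A$ with rank at most $2<2^{m-1}$, so it lies in $A$. Thus $\dim Y(N)/N\le 2$, and \eqref{goal} holds.
\bigskip

{\bf Case 2:} \emph{$p=2$ and $m=1$.}

\noindent Write $L=\F x\oplus A$. The kernel of $\ad x$ on $A$ is $Z$, and it contains $x^{[2]}$. Hence $(\ad x)^2=0$, and $\ad x$ induces an injection $A/Z\to Z$. It follows that $k\le r$ and $\Phi(L)\subseteq Z$. If $r=1$, then $\dim L=3$ and $L$ is as in (b). So $r\ge 2$, and \eqref{trivial} yields
$$\delta(L/Z,Z)=kr\ge k+1=\dim L/Z\,.$$
Therefore \eqref{goal} holds for $N:=Z$.
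\bigskip

{\bf Case 3:} \emph{$p=2$ and $m=2$.}

\noindent In this case every element of $L\setminus A$ acts on $A$ with rank at least $2$.
\bigskip

{\bf Case 3.1:} \emph{$A\nsubseteq\Phi(L)+Z$.}

\noindent Here we exhibit the required space directly. Choose a hyperplane $I$ of $L$ that contains $\Phi(L)+Z$ but not $A$. Then $S:=\Hom(L/I,Z)$ is an $r$-dimensional space of restricted derivations that annihilates $Z$ and in which all products vanish. If $\ad y\in S$, then $y$ centralizes the hyperplane $A\cap I$ of $A$, and so $y\in A$. Hence $y$ centralizes $I+A=L$, and $\ad y=0$.
\bigskip

{\bf Case 3.2:} \emph{$A\subseteq\Phi(L)+Z$.}

\noindent If this inclusion were proper, then by Lemma \ref{frattini} the algebra $L/Z$ would be generated by one element, and $L$ would be abelian. So $A=\Phi(L)+Z$. Let $x,y$ span $L$ modulo $A$, and consider the elements
$$s:=x^{[2]}\,,\quad t:=y^{[2]}\,,\quad w:=[x,y]\,,\quad z_1:=[y,s]=[x,w]\,,\quad z_2:=[x,t]=[y,w]$$
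of $A$. We have $[x,s]=[y,t]=0$. Moreover, $[x,z_1]=[w,s]=0$ and $[y,z_1]=[t,s]=0$, so that $z_1\in Z$. By symmetry, $z_2\in Z$. Thus $x,y,s,t,w$ and $Z$ span a $p$-subalgebra, which equals $L$ by Lemma \ref{frattini}. We conclude that $A=\F s+\F t+\F w+Z$ and $[L,A]\subseteq Z$. Proposition \ref{rank}(ii) now gives $2\le r<k\le 3$. Hence $r=2$, and $x,y,s,t,w$ form a basis of $L$ modulo $Z$.

Let $N:=\F s\oplus Z$. Define a linear map $D$ by $D(x):=s$, $D(w):=z_1$, and $D(y)=D(s)=D(t)=0$, $D(Z)=0$. Then $D([x,y])=z_1=[D(x),y]+[x,D(y)]$. On pairs with one entry in $A$ both sides of the Leibniz rule vanish, because $[L,A]\subseteq Z$, $D(A)\subseteq Z$, and $D(L)\subseteq A$. Also $D(l^{[2]})=0=[l,D(l)]$ for $l\in\{x,y\}\cup A$. Therefore $Z^1_*(L/N,N)$ contains the five-dimensional space $\F D\oplus\Hom(L/A,Z)$, and $\delta(L/N,N)\ge 2$. Finally, $[x,y]=w\notin N$ implies that $Y(N)\subseteq A$. So $\dim Y(N)/N\le 2$, and \eqref{goal} holds.
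\end{proof}

\noindent{\bf Remark.}
The algebras in (a) show that the general bound $\sigma(L)\ge\dim\Zen(L)-1$ is attained for every dimension of the center. For $p>2$, an outer null space of $\h_1(\F)$ embeds into a space of $2\times 2$ matrices with zero products, so $\sigma(\h_1(\F))=1=\dim\Zen(\h_1(\F))$. We have not determined the minimum of $\sigma(L)$ over the non-abelian $L$ with a center of given dimension $r\ge 2$.
\bigskip

In infinite dimension a comparison of cardinals gives a stronger conclusion. For counting results of this kind on infinite nilpotent $p$-groups see \cite{BW}.

\begin{thm}\label{infinite}
Let $L$ be an infinite-dimensional nilpotent restricted Lie algebra. If $\Phi(L)=L$, then $L$ is abelian and $\Der_p(L)=0$. Otherwise $L$ has an outer null space of dimension at least $\dim L$.
\end{thm}

\begin{proof}
Put $P:=L/\Zen(L)$ and $\kappa:=\dim L$. If $\Phi(L)=L$, then $P=0$ by Lemma \ref{frattini}, and $\Der_p(L)=\Hom(L/\Phi(L),L)=0$. If $L$ is abelian and $\Phi(L)\ne L$, take $\Hom(L/N,N)$ for a hyperplane $N\supseteq\Phi(L)$.

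Let $L$ be non-abelian. Then $U:=\Hom(P/\Phi(P),\Zen(L))$ is a space of restricted derivations in which all products vanish, and both $P/\Phi(P)$ and $\Zen(L)$ are non-zero. If $\dim P=\kappa$, then $d(P)=\kappa$ by Lemma \ref{frattini}. In this case $\dim U>\kappa$, since the dual of an infinite-dimensional space has strictly larger dimension than the space itself. If $\dim P<\kappa$, then $\dim U\ge\dim\Zen(L)=\kappa$. In both cases $\dim U\ge\kappa$ and $\dim U>\dim P=\dim\ad(L)$. So every complement of $U\cap\ad(L)$ in $U$ has dimension at least $\kappa$.
\end{proof}

Combining the two theorems, we obtain the existence theorem of \cite{FSW} with no condition on the dimension.

\begin{cor}
For a nilpotent restricted Lie algebra $L$ of arbitrary dimension over a field $\F$ of characteristic $p>0$, the following are equivalent:
\begin{enumerate}
\item[(i)] $L$ has an outer restricted derivation $D$ with $D^2=0$.
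\item[(ii)] $\Phi(L)\ne L$, $\dim L>1$, and the underlying Lie algebra of $L$ is not $\h_1(\F)$ if $p=2$.
\end{enumerate}
\end{cor}

We turn to the algebra of all restricted derivations. Since $\dim\ad(L)=\dim L-\dim\Zen(L)$, the inequality in the next theorem is equivalent to $\dim H^1_*(L,L)\ge\dim\Zen(L)$.

\begin{thm}\label{dimension}
Let $L$ be a finite-dimensional non-toral nilpotent restricted Lie algebra over a field $\F$ of characteristic $p>0$. Then
$$\dim\Der_p(L)\ge\dim L\,.$$
Equality holds if and only if either $L$ is abelian with $d(L)=1$, or $p=2$, the underlying Lie algebra of $L$ is $\h_1(\F)$, and $\Zen(L)$ is a torus.
\end{thm}

\begin{proof}
In view of Propositions \ref{abelian} and \ref{heisenberg}, it suffices to show that a non-abelian $L$ with $\dim\Der_p(L)\le\dim L$ is $\h_1(\F)$ in characteristic two. We use the notation of Subsection \ref{setup}.

The maximal torus $T$ is central and is spanned by the $p$-th powers of its elements, so every restricted derivation vanishes on $T$. Our assumption therefore says that $\delta(L/T,L)\le 0$. By Lemma \ref{index}, $\delta(A/T,L)\le 0$. As $Z^1_*(A/T,L)$ contains $\Hom(A/Z,A)$, we obtain
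\begin{equation}\label{first}
k(r+k)\le\dim L=r+k+m\,.
\end{equation}
Lemma \ref{count}(i) for $N=A$ shows that $\dim\Der_p(L)\ge\dim L+\delta(Q,A)$. Hence $\delta(Q,A)\le 0$, and Lemmas \ref{index} and \ref{stable} give
\begin{equation}\label{second}
\dim Q_B\cdot\dim B\le r+k
\end{equation}
for every ideal $B$ with $Z\subseteq B\subseteq A$.

The algebra $Q/Q_Z$ acts faithfully on $A/Z$ by nilpotent maps. By Engel's theorem and \eqref{second},
$$m\le\binom k2+\dim Q_Z\le\binom k2+1+\frac kr\,.$$
Together with \eqref{first} this yields
$$\binom k2+(k-1)r\le 1+\frac kr\,.$$
For $k\ge 3$ the left-hand side is at least $k+2$, which is impossible. If $k=2$, then $r=1$, and $m\ge 3$ by \eqref{first}. So $Q$ acts on the three-dimensional space $A$ as the full algebra of strictly upper triangular matrices. For the two-dimensional invariant subspace $B$ we then have $\dim Q_B=2$, contrary to \eqref{second}.

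Hence $k=1$. Now $Q=Q_Z$ embeds into $\Hom(A/Z,Z)$, so $m\le r$, while $mr\le r+1$ by \eqref{second}. Thus $m=1$ and $\dim L/Z=2$. It follows that $L'\subseteq Z$, and then that $\Phi(L)\subseteq Z$.

Every linear map of $L$ that vanishes on $Z$ and induces a map of trace zero on $L/Z$ is a derivation. If $p>2$, then all these derivations are restricted, because $(\ad l)^{p-1}=0$ for $l\in L$. This gives $\dim\Der_p(L)\ge 2r+3>\dim L$, a contradiction. So $p=2$. The maps that vanish on $Z$ and induce a scalar on $L/Z$ are restricted derivations, whence $2r+1\le\dim L=r+2$. Therefore $r=1$, and $L$ is $\h_1(\F)$.
\end{proof}

A finite-dimensional restricted Lie algebra $L$ has a smallest $p$-ideal $R(L)$ with $p$-unipotent quotient. If $L$ is nilpotent, then $R(L)$ is its maximal torus. The following result therefore generalizes the inequality of Theorem \ref{dimension}.

\begin{thm}\label{hyper}
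Let $L$ be a finite-dimensional restricted Lie algebra over a field of characteristic $p>0$ whose hypercenter is not contained in $R(L)$. Then $\dim\Der_p(L)\ge\dim L$. In particular, $L$ has an outer restricted derivation.
\end{thm}

\begin{proof}
Let $M$ be the hypercenter, and put $R:=R(L)$ and $P:=L/R$. Since $L$ acts nilpotently on $M$, the quotient $L/\Cent_L(M)$ is $p$-unipotent, and so $M\subseteq\Cent_L(R)$. Conversely, $P$ acts nilpotently on $\Cent_L(R)$ by Engel's theorem. Hence $M=\Cent_L(R)$, and this is a nilpotent $p$-ideal. The inner derivations in $Z^1_*(P,M)$ are the $\ad y$ with $y\in M$. Consequently,
$$\dim\Der_p(L)\ge\dim Z^1_*(P,M)+\dim L-\dim M=\dim L+\delta(P,M)\,.$$
By Lemma \ref{index}, it suffices to find a $p$-subalgebra $H$ of $P$ with $\delta(H,M)\ge 0$.

Put $B:=M\cap R$. Then $B\subseteq\Zen(M)$ and $B\ne M$, and we regard $M/B$ as a $p$-subalgebra of $P$. If $B\ne\Zen(M)$, then $H:=\Zen(M)/B$ is non-zero and acts trivially on $M$. So $\delta(H,M)\ge 0$ by \eqref{trivial} and Lemma \ref{frattini}.

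If $B=\Zen(M)$, then $M$ is non-abelian, and we take $H:=M/B$. Now $Z^1_*(H,M)$ consists of the restricted derivations of $M$ that vanish on $\Zen(M)$. It contains $\ad(M)$, and it has dimension at least $\dim M$ by the last assertion of Theorem \ref{null} or by Proposition \ref{heisenberg}. This proves the inequality. Since $M\ne 0$, we have $\Zen(L)\ne 0$, and so $\dim\ad(L)<\dim L$.
\end{proof}

The restricted analogue of T\^og\^o's hypothesis is that $\Zen(L)\ne 0$ and $\Phi(L)\ne L$, the latter being equivalent to $R(L)\ne L$. The solvable example at the end of \cite{FSW} has $\Phi(L)=L$, so it does not decide whether this hypothesis suffices. We conclude by showing that it does not.

\begin{prop}\label{togo}
Over every field of characteristic $p>0$ there is a finite-dimensional solvable restricted Lie algebra $L$ with $\Zen(L)\ne 0$, $\Phi(L)\ne L$, and $\Der_p(L)=\ad(L)$.
\end{prop}

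\begin{proof}
We use two standard facts. If $(\ad b)^p$ is inner for every element $b$ of a basis, then any choice of elements $b^{[p]}$ with $\ad b^{[p]}=(\ad b)^p$ extends to a $p$-mapping (see \cite[Theorem 2.2.3]{SF}). Secondly, restricted modules of a torus are semisimple (see \cite{H2}). So, after subtracting an inner derivation, a restricted derivation vanishes on a given torus, and it then preserves the weight spaces.

In both algebras below, brackets that are not listed are zero. The basis vectors other than $x$ span an ideal that contains the $p$-th powers of all basis vectors, whence $x\notin\Phi(L)$.
\bigskip

{\bf Case 1:} \emph{$p=2$.}

\noindent Let $L$ have the basis $h,x,y_0,y_1,c_0,c_1$ with
$$[h,y_0]=y_0\,,\quad[h,y_1]=y_1\,,\quad[x,y_0]=y_1\,,\quad[x,c_0]=[y_0,y_1]=c_1\,.$$
This is a solvable Lie algebra, since $h$ and $x$ act as commuting derivations on the nilpotent algebra spanned by the other four vectors. It is restricted with $h^{[2]}=h$, $y_0^{[2]}=c_0$, $c_1^{[2]}=c_1$, and $x^{[2]}=y_1^{[2]}=c_0^{[2]}=0$. The element $c_1$ is central.

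Let $D\in\Der_p(L)$ with $D(h)=0$. Then $D$ preserves $W:=\F y_0+\F y_1$ and the span of $h,x,c_0,c_1$. From $D([y_0,y_1])=D(c_1^{[2]})=0$ we see that $D$ has trace zero on $W$. From $[y_1,D(y_1)]=D(y_1^{[2]})=0$ we get $D(y_1)\in\F y_1$. After subtracting a combination of $\ad h$ and $\ad x$, we may thus assume that $D(W)=0$. Then $D(c_0)=[y_0,D(y_0)]=0$. Moreover, $D(x)$ centralizes $W$, so $D(x)\in\F c_0+\F c_1$. Finally, $[x,D(x)]=D(x^{[2]})=0$ gives $D(x)\in\F c_1$. Hence $D$ is a multiple of $\ad c_0$.
\bigskip

{\bf Case 2:} \emph{$p>2$.}

\noindent Let $O:=\F[\xi]/(\xi^p)$, with derivative $f\mapsto f'$, and put $\varphi_1:=0$ and $\varphi_2:=\xi$. Let $B_1,B_2,C$ be copies of $O$, with elements $b_1(f),b_2(f),c(f)$. For $i=1,2$ let $A_i:=\F a_i\oplus\F e_i$. The brackets
$$[e_i,b_i(f)]=-c(f)\,,\qquad[a_i,b_i(f)]=c(f'+\varphi_if)$$
make $N:=A_1\oplus B_1\oplus A_2\oplus B_2\oplus C$ a nilpotent Lie algebra of class two. Let $h_i$ act as $1$ on $A_i$, as $-1$ on $B_i$, and as $0$ on the other summands. Let $x$ act by
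$$a_i\mapsto e_i\mapsto 0\,,\qquad b_i(f)\mapsto b_i(\xi f)\,,\qquad c(f)\mapsto c(\xi f)\,.$$
Using $(\xi f)'=f+\xi f'$, one sees that $h_1,h_2,x$ are commuting derivations of $N$. Put $T:=\F h_1\oplus\F h_2$, and let $L$ be the semidirect product of $T\oplus\F x$ and $N$. The element $z:=c(\xi^{p-1})$ is central. We have $(\ad h_i)^p=\ad h_i$, $(\ad x)^p=0$, and $(\ad n)^3=0$ for $n\in N$. So $L$ is restricted with $h_i^{[p]}=h_i$, $z^{[p]}=z$, and $p$-th power zero on the remaining vectors of the monomial basis.

Let $D\in\Der_p(L)$ with $D(T)=0$. Then $D$ preserves each $A_i$, each $B_i$, the space $T\oplus\F x\oplus C$, and also $C=[A_1,B_1]$. Write $D(x)=\tau x+\alpha_1h_1+\alpha_2h_2+c(g)$. Taking traces on $A_i$ in the identity $[D,\ad x]=\ad D(x)$ gives $2\alpha_i=0$. Next, $c(\xi^{p-1}g)=D(x^{[p]})=0$ shows that $g\in\xi O$. After subtracting an element of $\ad(C)+\ad(T)$, we may therefore assume that
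$$D(x)=\tau x\,,\qquad D(a_i)=\lambda_ie_i$$
with $\lambda_i\in\F$. The identity $[D,\ad x]=\tau\ad x$ now yields
$$D(e_i)=\tau e_i\,,\qquad D(b_i(f))=b_i(\tau\xi f'+\pi_if)\,,\qquad D(c(f))=c(\tau\xi f'+\pi f)$$
for some $\pi_1,\pi_2,\pi\in O$. Applying $D$ to $[e_i,b_i(1)]=-c(1)$, we get $\pi_i=\pi-\tau$. Applying it to $[a_i,b_i(1)]=c(\varphi_i)$, we then get $\pi'=\lambda_i+\tau(\varphi_i+\xi\varphi_i')$. In other words,
$$\pi'=\lambda_1=\lambda_2+2\tau\xi\,.$$
Hence $\tau=0$, $\lambda_1=\lambda_2$, and $\pi=\mu+\lambda_1\xi$ with $\mu\in\F$. Finally, $\mu z=D(z)=D(z^{[p]})=0$. Thus $D=\lambda_1\ad x$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B}
A.\ J.\ Berkson, The $u$-algebra of a restricted Lie algebra is Frobenius, {\it Proc.\ Amer.\ Math.\ Soc.} {\bf 15} (1964), 14--15.

\bibitem{BW}
J.\ Buckley and J.\ Wiegold, On the number of outer automorphisms of an infinite nilpotent $p$-group, {\it Arch.\ Math.} {\bf 31} (1978), 321--328.

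\bibitem{FSW}
J.\ Feldvoss, S.\ Siciliano, and T.\ Weigel, Outer restricted derivations of nilpotent restricted Lie algebras, {\it Proc.\ Amer.\ Math.\ Soc.} {\bf 141} (2013), 171--179. Results are numbered as in arXiv:1102.2629.

\bibitem{G}
W.\ Gasch\"utz, Nichtabelsche $p$-Gruppen besitzen \"au{\ss}ere $p$-Automorphismen, {\it J.\ Algebra} {\bf 4} (1966), 1--2.

\bibitem{GJ}
J.\ Gonz\'alez-S\'anchez and A.\ Jaikin-Zapirain, Finite $p$-groups with small automorphism group, {\it Forum Math.\ Sigma} {\bf 3} (2015), e7.

\bibitem{H1}
G.\ Hochschild, Cohomology of restricted Lie algebras, {\it Amer.\ J.\ Math.} {\bf 76} (1954), 555--580.

\bibitem{H2}
G.\ Hochschild, Representations of restricted Lie algebras of characteristic $p$, {\it Proc.\ Amer.\ Math.\ Soc.} {\bf 5} (1954), 603--605.

\bibitem{K}
M.\ Y.\ K{\i}zmaz, Berkovich's conjecture on noninner automorphisms of order $p$, preprint, 2026, arXiv:2611.29482.

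\bibitem{SF}
H.\ Strade and R.\ Farnsteiner, {\it Modular Lie Algebras and Their Representations}, Marcel Dekker, New York, 1988.

\bibitem{T}
S.\ T\^og\^o, Outer derivations of Lie algebras, {\it Trans.\ Amer.\ Math.\ Soc.} {\bf 128} (1967), 264--276.

\bibitem{Z}
A.\ E.\ Zalesski\u\i, A nilpotent $p$-group has an outer automorphism, {\it Dokl.\ Akad.\ Nauk SSSR} {\bf 196} (1971), no.\ 4.

\end{thebibliography}

\end{document}
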